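\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\def\md{\mathrm{d}}
\def\Li{\operatorname{Li}_2}
\def\ach{\operatorname{arccosh}}

\title{All-Order Azimuthal Angular Asymmetries in Diffractive Di-jet Production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We resum the azimuthal dependence of the di-jet momentum imbalance in coherent diffractive photo-production, which has so far been included only at one loop. Counting the logarithms of $P_\perp/q_\perp$ and of the jet radius $R$ as large, we obtain the complete angular dependence at next-to-next-to-leading logarithmic order, including non-global effects. These effects add a common function, the logarithmic derivative of the hemisphere non-global factor, to the even harmonics. The addition is of the same logarithmic order as the one-loop term. The resummed formula is finite for all directions of the impact parameter, which removes a known divergence of the azimuthal integral, and it contains the exact one-loop $R$ dependence as a convergent series. In momentum space the leading angular distribution is a hypergeometric function, and all asymmetries $\langle\cos(2n\phi)\rangle$ follow in closed form.
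}

\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}

Diffractive di-jet production is one of the main tools proposed for imaging gluons in nucleons and nuclei~\cite{Hatta:2016dxp,Altinoluk:2015dpi}. The information is carried by the imbalance $\bm q_\perp=\bm k_{1\perp}+\bm k_{2\perp}$ of the two jets, and by the angle $\phi$ between $\bm q_\perp$ and $\bm P_\perp=(\bm k_{1\perp}-\bm k_{2\perp})/2$. The CMS Collaboration has measured a large $\langle\cos(2\phi)\rangle$ in ultraperipheral collisions~\cite{CMS:2022lbi}. Soft gluons emitted just outside the jets generate such an asymmetry~\cite{Catani:2017tuc,Hatta:2020bgy,Hatta:2021jcd}, so their contribution must be under control before any part of the signal is attributed to the target.

For hard jets the dominant channel contains a third, unobserved gluon, and it factorizes in terms of a diffractive transverse momentum dependent (TMD) gluon distribution~\cite{Iancu:2021rup,Iancu:2022lcw,Hatta:2022lzj,Iancu:2025evo}. Shao, Shi, Zhang, Zhou and Zhou~\cite{Shao:2024nor} computed the asymmetry in this channel. They resummed the isotropic part of the initial and final state radiation and multiplied it by the one-loop $\cos(2\phi)$ term for narrow jets. Their result lies below the data at small $q_\perp$ and above them at large $q_\perp$. Later work has added the resummed acoplanarity~\cite{Shao:2026dec}, all even one-loop harmonics of a color singlet pair of narrow jets~\cite{Agrawal:2026}, and parton shower predictions~\cite{NLOPS:2026}. In the analytic calculations for this process, the anisotropy itself has remained a one-gluon effect.

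More is known for related processes. At next-to-leading logarithmic (NLL) order, the resummation of $\ln R$ produces a negative power of $|\cos\phi_b|$, where $\phi_b$ is the azimuth of the impact parameter conjugate to $\bm q_\perp$~\cite{Buffing:2018ggv,Chien:2019gyf}. The $\phi_b$ integral diverges when this power reaches $-1$. One can avoid the divergence by evolving azimuthally integrated functions~\cite{delCastillo:2021znl}, or by measuring a single component of $\bm q_\perp$~\cite{Banfi:2003jj,Banfi:2008qs,Gao:2023ulg}. For winner-take-all axes, which define a different observable, global logarithms have been resummed at next-to-next-to-leading logarithmic (NNLL) order~\cite{Fu:2026}. Lin and Zhou~\cite{Lin:2026ngl} recently showed that non-global logarithms~\cite{Dasgupta:2001sh} affect azimuthal moments. They computed the two-gluon correction to the first harmonic of an imbalance defined with a rapidity window.

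In this paper we resum the anisotropy to all orders for standard anti-$k_t$ jets. We determine the full $\phi_b$ dependence at NNLL order. This is possible because, as we show, it requires only the \emph{leading} non-global function. We then extend the formula at NLL order through the region $|\cos\phi_b|\lesssim R$, where the narrow cone expansion fails, and match it to the one-loop soft function with exact $R$ dependence. The outcome is Eq.~\eqref{eq:main}, whose first term for narrow jets is the formula of Ref.~\cite{Shao:2024nor}.

We find that non-global radiation shifts the one-loop coefficient $c_2$ by a function of $\alpha_s\ln(P_\perp/q_\perp)$, with no further power of $\alpha_s$. We also perform the Fourier transform analytically, both where the earlier azimuthal integral converges and where it diverges. Our results are analytic and hold at leading power in $q_\perp/P_\perp$. They take as input the factorization formulas quoted in Section~\ref{sec:resum}. We do not attempt a numerical comparison with the data.

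Section~\ref{sec:born} recalls the Born cross section and the existing result. The resummation is derived in Section~\ref{sec:resum}, and its consequences for the asymmetries are worked out in Section~\ref{sec:pheno}. We conclude in Section~\ref{sec:conclusion}. Two appendices contain the finite-$R$ soft function and a two-gluon check.

\section{Born cross section for semi-inclusive diffractive di-jet photo-production}\label{sec:born}

We consider the process
\begin{align}
\gamma+A\to q(k_1)+\bar q(k_2)+g(l)+A,\qquad l_\perp\sim q_\perp\ll P_\perp,
\end{align}
with an unpolarized quasi-real photon and massless quarks. The jets have rapidities $y_{1,2}$ and invariant mass $M$, and their momenta are the four-vector sums of their constituents. As in Ref.~\cite{CMS:2022lbi}, the labels 1 and 2 are assigned at random, so only even harmonics occur. We write
\begin{align}\label{eq:Wdef}
\frac{\md\sigma}{\md y_1\,\md y_2\,\md^2\bm P_\perp\,\md^2\bm q_\perp}=\sigma_0\,x_\gamma f_\gamma(x_\gamma)\int\frac{\md^2\bm b_\perp}{(2\pi)^2}\,e^{i\bm q_\perp\cdot\bm b_\perp}\,W(\bm b_\perp),
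\end{align}
where $f_\gamma$ is the photon flux, $\sigma_0=\sum_f\alpha_e\alpha_se_f^2\,z(1-z)[z^2+(1-z)^2]/P_\perp^4$, and $z$ is the fraction of the photon momentum carried by the quark. At the Born level $W$ equals~\cite{Iancu:2021rup,Iancu:2022lcw}
\begin{align}
\tilde G(b_\perp)=\int\md^2\bm k_\perp\,e^{-i\bm b_\perp\cdot\bm k_\perp}\int\frac{\md x_{\mathbb P}}{x_{\mathbb P}}\,x_gG_{\mathbb P}(x_g,x_{\mathbb P},k_\perp),
\end{align}
with $G_{\mathbb P}$ the diffractive gluon TMD. We will use only the fact that $\tilde G$ is isotropic. It is convenient to define
\begin{align}
\mu_b=\frac{2e^{-\gamma_E}}{b_\perp},\quad c=\cos\phi_b,\quad L_c=\ln(2|c|),\quad \ell=\ln\frac1R,\quad x=\frac{M^2}{4P_\perp^2}=\cosh^2\frac{\Delta y}{2},
\end{align}
where $\phi_b$ is measured from $\bm P_\perp$ and $\Delta y=y_1-y_2$. Beyond the Born level, $\tilde G$ is taken with its renormalization and Collins--Soper scales at $\mu_b$.

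In this notation the result of Ref.~\cite{Shao:2024nor} is
\begin{align}\label{eq:old}
W=\tilde G(b_\perp)\,e^{-{\rm Sud}(b_\perp)}\left[1-\bar c_2\,\frac{2\alpha_s(\mu_b)C_F}{\pi}\cos2\phi_b\right].
\end{align}
A bar marks the narrow cone limit. The coefficient is $\bar c_2=2\ell-1-(1+\ln a_2)/(2C_FN_c)$, with $\ln a_2=\Delta y\sinh\Delta y-\cosh\Delta y\,\ln(4x)$. The Sudakov exponent is
\begin{align}\label{eq:sud}
{\rm Sud}(b_\perp)=\int_{\mu_b}^{P_\perp}\frac{\md\mu}{\mu}\left\{\gamma_c(\mu)\left[C_A\ln\frac{P_\perp^2}{\mu^2}+2C_Fc_0\right]-2C_A\beta_0\frac{\alpha_s(\mu)}{\pi}\right\},
\end{align}
with $\beta_0=11/12-N_f/18$. Ref.~\cite{Shao:2024nor} uses $\gamma_c=\alpha_s/\pi$ and $c_0=\bar c_0=\ln(4x/R^2)$. We will use the exact $c_0(R)$, two-loop running, and the two-loop cusp anomalous dimension
\begin{align}
\gamma_c=\frac{\alpha_s}{\pi}\left\{1+\frac{\alpha_s}{2\pi}\left[C_A\left(\frac{67}{18}-\frac{\pi^2}{6}\right)-\frac{5N_f}{9}\right]\right\}.
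\end{align}
Our task is to find the all-order replacement of the square bracket in Eq.~\eqref{eq:old}.

\section{Factorization and resummation of the azimuthal dependence}\label{sec:resum}

We count $L=\ln(P_\perp/\mu_b)$ and $\ell$ as quantities of order $1/\alpha_s$. The terms of order $\alpha_s^{-1}$, $\alpha_s^0$ and $\alpha_s$ in $\ln W$ are then the leading, NLL and NNLL terms. All error estimates below refer to this counting unless stated otherwise. The linearly polarized gluon distribution enters only at order $\alpha_s^2$, since its hard coefficient vanishes at tree level for real photons and massless quarks~\cite{Boer:2010zf} and the distribution itself is of order $\alpha_s$ at small $b_\perp$.

Consider first a generic direction, $|c|\gg R$. We start from the diffractive TMD factorization of Ref.~\cite{Shao:2024nor} and refactorize each jet sector as in Refs.~\cite{Becher:2015hka,Chien:2019gyf}:
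\begin{align}\label{eq:fac}
W&=H(\mu)\,\tilde G(b_\perp,\mu)\,S(\bm b_\perp,\mu)\,\mathcal J(b_\perp c,\mu)\,\mathcal J(-b_\perp c,\mu),\notag\\
\mathcal J(\beta,\mu)&=\sum_{m\ge1}\big\langle J_m(\{n\},P_\perp R,\mu)\otimes U_m(\{n\},R\beta,\mu)\big\rangle .
\end{align}
Here $H$ is the hard function, and $S$ is the $R$-independent soft function with the TMD soft factor divided out. The function $J_m$ describes $m$ energetic partons with directions $\{n\}$ inside a jet, and $U_m$ describes the collinear-soft radiation from their Wilson lines. The symbols $\otimes$ and $\langle\cdots\rangle$ denote the integral over directions and the color trace.

We need two properties of these functions, given in Eqs.~(2.23) and (3.12) of Ref.~\cite{Chien:2019gyf}. First, $U_m$ depends on $\bm b_\perp$ only through its component $\beta$ along the jet. Its only scale is therefore
\begin{align}
\nu=\frac{R\mu_b}{2|c|},
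\end{align}
and reversing the sign of $\beta$ conjugates $\mathcal J$. Second, $J_m$ and $U_m$ evolve with the anomalous dimensions $\Gamma_{\rm jet}-\hat{\bm\Gamma}$ and $\Gamma_U+\hat{\bm\Gamma}$. The non-global matrix $\hat{\bm\Gamma}$ mixes multiplicities and does not depend on $\bm b_\perp$, while
\begin{align}
\Gamma_{\rm jet}=2C_F\gamma_c\ln\frac{\mu}{P_\perp R}+\gamma_J,\qquad
\Gamma_U=-2C_F\gamma_c\left(\ln\frac\mu\nu-\frac{i\pi}{2}\,{\rm sgn}\,\beta\right)+\gamma_U,
\end{align}
with $\gamma_J=3C_F\alpha_s/(2\pi)+O(\alpha_s^2)$ and $\gamma_U=O(\alpha_s^2)$.

We evolve $J_m$ from $P_\perp R$, and $U_m$ from the angle-dependent scale $\nu$, to the common scale $\mu_b$. The phases cancel between the two jets, and we obtain
\begin{align}\label{eq:JJ}
|\mathcal J|^2=|U_{\rm NG}|^2\exp\left[-2\int_{\mu_b}^{P_\perp R}\frac{\md\mu}{\mu}\Gamma_{\rm jet}+2\int_\nu^{\mu_b}\frac{\md\mu}{\mu}\gamma_U-\bar E\right],
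\end{align}
where
\begin{align}\label{eq:Ebar}
\bar E=4C_F\int_\nu^{\mu_b}\frac{\md\mu}{\mu}\,\gamma_c(\mu)\ln\frac\mu\nu .
\end{align}
The first integral in Eq.~\eqref{eq:JJ} is isotropic. Together with the evolution of $H$ from $P_\perp$ to $\mu_b$~\cite{Shao:2024nor}, it gives $\mathcal Z\,e^{-{\rm Sud}}$, where $\mathcal Z=\exp[2\int_{P_\perp R}^{P_\perp}\Gamma_{\rm jet}\,\md\mu/\mu]$ does not depend on $\bm b_\perp$.

The factor $U_{\rm NG}$ consists of $J_l$ at $\mu=P_\perp R$, the evolution by $\hat{\bm\Gamma}$ down to $\nu$, and $U_m$ at $\mu=\nu$. At their own scales $J_l$ and $U_m$ are power series in the coupling with no logarithms, and their coefficients do not depend on $|c|$. Hence
\begin{align}\label{eq:UNG}
\ln|U_{\rm NG}|=\ln S_{\rm NG}\big(t(\nu)\big)+\alpha_s(\nu)\,u\big(t(\nu)\big)+O(\alpha_s^2),\qquad
t(\nu)=\int_\nu^{P_\perp R}\frac{\md\mu}{\mu}\frac{\alpha_s(\mu)}{2\pi}.
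\end{align}
For a narrow anti-$k_t$ jet, $S_{\rm NG}$ is the leading non-global factor of the hemisphere mass~\cite{Banfi:2010pa}. It is known numerically at large~\cite{Dasgupta:2001sh} and finite~\cite{Hagiwara:2015bia} $N_c$, and its expansion begins~\cite{Schwartz:2014wha,Khelifa-Kerfa:2015mma}
\begin{align}
\ln S_{\rm NG}(t)=-\frac{\pi^2}{3}C_FC_At^2+\frac43\zeta_3C_FC_A^2t^3+O(t^4).
\end{align}
The function $u$ collects the subleading non-global and clustering effects. It would be needed for the NNLL rate, but it drops out of the NNLL angular dependence. Indeed,
\begin{align}\label{eq:tshift}
t(\nu)=t_0+\frac{\alpha_s(R\mu_b)}{2\pi}L_c+O(\alpha_s^2),\qquad t_0\equiv t(R\mu_b),
\end{align}
so $\alpha_su$ varies with $\phi_b$ only at order $\alpha_s^2$. The same is true of the integral of $\gamma_U$. By contrast, $\ln S_{\rm NG}$ varies at order $\alpha_s$ and must be kept.

The remaining source of angular dependence is $S$ at $\mu=\mu_b$, which is needed at one loop. The dipole integrals are listed in the appendix of Ref.~\cite{Shao:2024nor}. At this scale the two dipoles attached to the incoming gluon are isotropic. The $q\bar q$ dipole has color factor $-1/(2N_c)$ and, with $a=x/c^2$, equals up to constants
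\begin{align}
\frac{\alpha_s}{2\pi}\left[\ln^2a-2\ln a\ln(1-a)-2\Li(a)\right]=-\frac{\alpha_s}{\pi}\left[\Li\left(1-\frac1a\right)+\frac{\pi^2}{6}\right].
\end{align}
We used the reflection formula and $\Li(1-a)+\Li(1-1/a)=-\frac12\ln^2a$. Expanding Eq.~\eqref{eq:Ebar} to second order in $L_c$ and using Eq.~\eqref{eq:tshift}, we arrive at the complete NNLL angular dependence,
\begin{align}\label{eq:nnll}
\ln W=\text{isotropic}-\eta\,L_c-2C_F\gamma_c(R\mu_b)\,L_c^2+\frac{\alpha_s(\mu_b)}{2\pi N_c}\Li\left(1-\frac{c^2}{x}\right)+O(\alpha_s^2),
\end{align}
where
\begin{align}
\eta&=4C_F\int_{R\mu_b}^{\mu_b}\frac{\md\mu}{\mu}\gamma_c(\mu)+\frac{2C_F\alpha_s(R\mu_b)}{\pi}N(t_0),\label{eq:eta}\\
N(t)&=-\frac{1}{2C_F}\frac{\md\ln S_{\rm NG}}{\md t}=\frac{\pi^2}{3}C_At-2\zeta_3(C_At)^2+O(t^3).\label{eq:N}
\end{align}
The leading part of $\eta$ is the NLL power of Refs.~\cite{Buffing:2018ggv,Chien:2019gyf}. Appendix~\ref{app:two} confirms the first term of $N$ by a direct calculation.

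The factor $|c|^{-\eta}$ is not integrable for $\eta\ge1$. However, Eq.~\eqref{eq:fac} does not hold for $|c|\lesssim R$, because a gluon at the edge of the jet is then as sensitive to the component of $\bm b_\perp$ across the jet as to $\beta$. To cover all $|c|\ll1$ we use the general NLL structure of such observables~\cite{Banfi:2003jj,Banfi:2008qs,Banfi:2004yd}. It states that $W$ is the exponential of the one-gluon result, with $\gamma_c$ evaluated at the transverse momentum relative to the emitter, times the non-global factor.

Take a gluon with transverse momentum $k$ relative to the beam, at position $(r\cos\chi,r\sin\chi)$ from a jet in the rapidity--azimuth plane. Gluons with $r\sim1$ change the angular dependence only at order $\alpha_s$. For $r\ll1$ the two jets together contribute to $\ln W$
\begin{align}
-4C_F\int_R\frac{\md r}{r}\int_0^{2\pi}\frac{\md\chi}{2\pi}\int^{P_\perp}\frac{\md k}{k}\,\gamma_c(kr)\Big\{1-\cos\big[kb_\perp(c+r\sin\chi)\big]\Big\}.
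\end{align}
At NLL order the curly bracket acts as the cut $\ln(\mu_b/kr)<\ln(2|c/r+\sin\chi|)$, and the right-hand side may be replaced by its average over $\chi$. Both steps are exact at fixed coupling, up to power corrections. With a running coupling they cost $O(\alpha_s^2)$ per unit of $\ln r$, which is beyond NLL order. Jensen's formula, applied to the polynomial $w^2+2ivw-1$ on $w=e^{i\chi}$, gives
\begin{align}\label{eq:jensen}
\int_0^{2\pi}\frac{\md\chi}{2\pi}\ln\big(2|v+\sin\chi|\big)=\ach\max(1,|v|).
\end{align}
Gluons with $r>|c|$ are thus cut at $kr=\mu_b$, whatever the value of $c$. Only the additional region with $r<|c|$ and $kr=\mu_be^{-\tau}<\mu_b$ depends on the angle. It contributes $-E$ to $\ln W$, where $E=0$ for $|c|\le R$ and otherwise
\begin{align}
E=4C_F\int_R^{|c|}\frac{\md r}{r}\int_0^{\ach(|c|/r)}\md\tau\,\gamma_c(\mu_be^{-\tau}).
\end{align}
Exchanging the integrals, we obtain in both cases
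\begin{align}\label{eq:E}
E=4C_F\int_0^{\tau_c}\md\tau\,\gamma_c(\mu_be^{-\tau})\ln\frac{\cosh\tau_c}{\cosh\tau},\qquad\cosh\tau_c=\max\left(1,\frac{|c|}{R}\right).
\end{align}
Non-global logarithms arise at $r\sim R$, where the cut lies at $kr\sim\mu_be^{-\tau_c}$. The argument of $S_{\rm NG}$ is therefore $t(\mu_be^{-\tau_c})$.

These expressions also describe generic directions. For $|c|\gg R$ one has $\mu_be^{-\tau_c}=\nu\,[1+O(R^2/c^2)]$ and
\begin{align}
\ln\frac{\cosh\tau_c}{\cosh\tau}=\ln\frac{\mu_be^{-\tau}}{\nu}-\ln\left(1+e^{-2\tau}\right).
\end{align}
The first term reproduces $\bar E$. The integral of the second is independent of $c$, up to powers of $R/|c|$. Replacing $\bar E$ by $E$ and $\nu$ by $\mu_be^{-\tau_c}$ thus leaves Eq.~\eqref{eq:nnll} intact.

Finally, we restore the full $R$ dependence at one loop. The anisotropic part of the one-loop soft function is $(\alpha_s/\pi)\,s(\phi_b)$, with
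\begin{align}\label{eq:s}
s(\phi_b)=2C_F\sum_{n\ge1}\frac{(-1)^n}{n}c_{2n}(R)\cos2n\phi_b .
\end{align}
In Appendix~\ref{app:soft} we obtain all $c_{2n}(R)$, $n\ge0$, as explicit convergent series, which begin
\begin{align}\label{eq:R2}
c_{2n}(R)=\bar c_{2n}+\left(n^2-\frac34+\frac1{4x}-\frac{1}{4C_FN_c}\right)R^2+O(R^4).
\end{align}
The one-loop term of $E$ is $(\alpha_s/\pi)E_1$, with $E_1=4C_F\int_0^{\tau_c}\tau\tanh\tau\,\md\tau$. The anisotropy not yet contained in $E$ is therefore
\begin{align}
\Delta(\phi_b)=s(\phi_b)-s(\pi/2)+E_1(\phi_b).
\end{align}
The appendix shows that $\Delta$ is bounded uniformly in $\phi_b$ and $R\le1$, so it contains no large logarithm. It also shows that for $R\to0$ at fixed $c\ne0$, $\Delta$ reduces to the dilogarithm term of Eq.~\eqref{eq:nnll} plus a constant. Collecting all factors, we obtain our main result,
\begin{align}\label{eq:main}
\frac{\md\sigma}{\md y_1\,\md y_2\,\md^2\bm P_\perp\,\md^2\bm q_\perp}=\;&\sigma_0\,x_\gamma f_\gamma(x_\gamma)\,\mathcal Z\int\frac{\md^2\bm b_\perp}{(2\pi)^2}\,e^{i\bm q_\perp\cdot\bm b_\perp}\,\tilde G(b_\perp)\,e^{-{\rm Sud}(b_\perp)}\notag\\
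&\times S_{\rm NG}^2\big(t(\mu_be^{-\tau_c})\big)\exp\left[-E+\frac{\alpha_s(\mu_b)}{\pi}\Delta(\phi_b)\right].
\end{align}

The integrand is NLL accurate for all $\phi_b$. Its angular dependence is NNLL accurate for generic $\phi_b$, and exact in $R$ at one loop. The second line is positive and bounded, since $E\ge0$, $S_{\rm NG}\le1$ and $\Delta$ is bounded. The azimuthal integral therefore converges for any $\eta$. At $\phi_b=\pi/2$ both $E$ and $\Delta$ vanish, and for narrow jets we recover the global exponent and the non-global evolution variable of the acoplanarity in Ref.~\cite{Shao:2026dec}. The soft approximation requires $t>0$. This fails only if $\mu_b>P_\perp R$ and $|c|\lesssim\mu_b/P_\perp$, and there we set $t=0$. For $\eta<1$ this region is suppressed by a power of $q_\perp/P_\perp$.

\section{Phenomenology of the asymmetries}\label{sec:pheno}

We first compare with Eq.~\eqref{eq:old} in its own domain, where $\alpha_sL\sim1$ but $\alpha_s\ell\ll1$. The angular dependence can then be expanded to first order in $\alpha_s$ at fixed $t_0$. With the Fourier series
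\begin{align}\label{eq:fourier}
L_c=\sum_{n\ge1}\frac{(-1)^{n+1}}{n}\cos2n\phi_b,
\end{align}
the second line of Eq.~\eqref{eq:main} becomes an isotropic factor times
\begin{align}\label{eq:shift}
1+\frac{2\alpha_sC_F}{\pi}\sum_{n\ge1}\frac{(-1)^n}{n}\big[c_{2n}(R)+N(t_0)\big]\cos2n\phi_b .
\end{align}
All harmonics with $nR\ll1$ receive the same shift $N(t_0)$, up to power corrections in $R$. The shift is a series in $\alpha_sL$, the parameter already resummed in the Sudakov factor. Unlike an isotropic non-global factor, it multiplies $\cos2n\phi_b$ directly and so does not cancel in the asymmetry.

The size of the two corrections in Eq.~\eqref{eq:shift} can be read off from the formulas. For $\Delta y=0$ and $N_c=3$, Eq.~\eqref{eq:series} gives
\begin{align}
c_2(R)=\ln\frac1{R^2}-1-\frac18\ln\frac e4+\frac{7}{16}R^2+\frac{71}{1152}R^4+O(R^8).
\end{align}
The power terms change $c_2$ from $0.88$ to $0.95$ at $R=0.4$, and from $-0.95$ to $-0.45$ at $R=1$. Next take $P_\perp=35$~GeV and $R=0.4$, typical of the CMS sample, and a one-loop coupling with $N_f=3$ and $\Lambda_{\rm QCD}=0.24$~GeV. For $\mu_b=5$ and $10$~GeV one has $t_0=0.072$ and $0.041$, and the two terms in Eq.~\eqref{eq:N} give $N\simeq0.60$ and $0.37$. The effective coefficient is then about $1.55$ and $1.32$, instead of $0.88$. The increase is largest at small $q_\perp$, where Eq.~\eqref{eq:old} falls below the data. These numbers are only indicative, since neither $L$ nor $\ell$ is very large here.

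We now return to $\alpha_s\ell\sim1$ and transform to momentum space. We assume that $q_\perp$ is well above the saturation scale and that $Rq_\perp\gg\Lambda_{\rm QCD}$. As in the treatment of isotropic spectra in Ref.~\cite{Frixione:1998dw}, we expand around $\mu_b=q_\perp$ in $\lambda=\ln(q_\perp/\mu_b)$. A $k$-th derivative of $\ln W$ with respect to $\lambda$ is of order $\alpha_s^{k-1}$, so Eq.~\eqref{eq:nnll} gives
\begin{align}\label{eq:taylor}
W\propto e^{-\kappa\lambda-\eta L_c}\bigg[&1-\frac{\kappa'}{2}\lambda^2-\eta'\lambda L_c-2C_F\gamma_c(Rq_\perp)L_c^2\notag\\
&+\frac{\alpha_s(q_\perp)}{2\pi N_c}\Li\left(1-\frac{c^2}{x}\right)+O(\alpha_s^2)\bigg].
\end{align}
All coefficients are evaluated at $\mu_b=q_\perp$, and a prime means $-\md/\md\ln q_\perp$. To find $\kappa$, note that $\lambda$ enters through $\nu$ in the same way as $L_c$, which contributes $\eta$. The upper limit in Eq.~\eqref{eq:Ebar} contributes $-4C_F\gamma_c\ell$, which cancels the $\ell$ term in the slope of Eq.~\eqref{eq:sud}. Thus $\kappa=\eta+\delta$, with the $R$-independent slope
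\begin{align}
\delta=\gamma_c(q_\perp)\left[C_A\ln\frac{P_\perp^2}{q_\perp^2}+2C_F\ln(4x)\right]-2C_A\beta_0\frac{\alpha_s(q_\perp)}{\pi}+\frac{\md\ln\tilde G}{\md\ln\mu_b}\bigg|_{\mu_b=q_\perp}.
\end{align}
The isotropic NNLL terms, which we have not computed, change $\kappa$ only at order $\alpha_s^2$.

Suppose that $\eta<1$, $\delta>0$ and $\kappa<2$. The integral is then dominated by $\lambda$ and $L_c$ of order one. For $\kappa>2$ it is dominated by $b_\perp\ll1/q_\perp$, and Eq.~\eqref{eq:main} must be integrated as it stands. The $\cos2n\phi$ projection of $e^{-\kappa\lambda-\eta L_c}$ is the product of two standard integrals,
\begin{align}
f_n(\kappa)&=\frac{q_\perp^2}{2}\int_0^\infty b_\perp\md b_\perp\,J_{2n}(q_\perp b_\perp)\,e^{-\kappa\lambda}=e^{-\gamma_E\kappa}\,\frac{\Gamma(n+1-\kappa/2)}{\Gamma(n+\kappa/2)},\\
g_n(\eta)&=(-1)^n\int_0^{2\pi}\frac{\md\phi_b}{2\pi}\,\frac{\cos2n\phi_b}{(2|c|)^{\eta}}=\frac{\Gamma(1-\eta)}{\Gamma^2(1-\eta/2)}\,\frac{(\eta/2)_n}{(1-\eta/2)_n},
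\end{align}
where $(a)_n=\Gamma(a+n)/\Gamma(a)$ and the oscillating tail of the first integral is defined by an infinitesimal damping. To all orders in $\alpha_sL$ and $\alpha_s\ell$, we find
\begin{align}\label{eq:moments}
\langle\cos(2n\phi)\rangle=\frac{(\eta/2)_n\,(1-\kappa/2)_n}{(1-\eta/2)_n\,(\kappa/2)_n}+O(\alpha_s),
\end{align}
and in particular
\begin{align}
\langle\cos(2\phi)\rangle=\frac{\eta}{2-\eta}\,\frac{2-\eta-\delta}{\eta+\delta}+O(\alpha_s).
\end{align}
Initial state radiation enters through $\delta$. For $\delta\to0$ all moments tend to one, as they must when the recoil is entirely along the jets. They decrease with $\delta$, which is the dilution found numerically in Ref.~\cite{Shao:2024nor}. Applied to Eq.~\eqref{eq:old}, the same steps give $\eta/2$ in place of $\eta/(2-\eta)$, with the coupling in $\eta$ frozen at $q_\perp$.

The first correction follows from Eq.~\eqref{eq:taylor} by the replacements $\lambda\to-\partial_\kappa$ and $L_c\to-\partial_\eta$:
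\begin{align}\label{eq:nlo}
\langle\cos(2n\phi)\rangle&=\frac{\mathcal D\,[f_n\,\hat g_n]}{\mathcal D\,[f_0\,\hat g_0]}+O(\alpha_s^2),\qquad
\mathcal D=1-\frac{\kappa'}2\partial_\kappa^2-\eta'\partial_\kappa\partial_\eta-2C_F\gamma_c(Rq_\perp)\,\partial_\eta^2,\notag\\
\hat g_n&=g_n+(-1)^n\frac{\alpha_s(q_\perp)}{2\pi N_c}\int_0^{2\pi}\frac{\md\phi_b}{2\pi}\,\frac{\cos2n\phi_b}{(2|c|)^{\eta}}\Li\left(1-\frac{c^2}{x}\right).
\end{align}
This is the NNLL prediction for the asymmetries. As a check, $g_1=\eta/2+\eta^2/4+\cdots$, so at first order in $\alpha_s$ one has $\mathcal Dg_1=(\alpha_sC_F/\pi)(2\ell-1)$. The dilogarithm supplies the rest of $\bar c_2$.

The leading moments can be summed. Choose the first axis along $\bm P_\perp$, so that $W\propto|b_1|^{-\eta}b_\perp^{-\delta}$, and write $b_\perp^{-\delta}\propto\int_0^\infty\md v\,v^{-1-\delta/2}e^{-b_\perp^2/4v}$. The $b_2$ integral is Gaussian, and the $b_1$ integral is proportional to $v^{(1-\eta)/2}e^{-vq_1^2}\,{}_1F_1(\frac\eta2;\frac12;vq_1^2)$. What remains is $\int_0^\infty\md v\,v^{-\kappa/2}e^{-vq_\perp^2}\,{}_1F_1(\frac\eta2;\frac12;vq_1^2)$, which we integrate term by term. Normalizing with Gauss's sum, we obtain at fixed $q_\perp$
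\begin{align}\label{eq:dist}
\frac{2\pi}{\sigma}\frac{\md\sigma}{\md\phi}=\frac{\Gamma(1-\eta/2)\,\Gamma(\kappa/2)}{\Gamma(\delta/2)}\;{}_2F_1\left(\frac\eta2,\,1-\frac\kappa2;\,\frac12;\,\cos^2\phi\right).
\end{align}
Every term of this series is positive, so the distribution is positive and peaks along the jets. For $\delta<1$ the limiting form has an integrable peak $|\sin\phi|^{\delta-1}$, which a $\cos(2\phi)$ term alone cannot represent.

It remains to treat $\eta>1$, where the earlier azimuthal integral diverges. Here we take $q_\perp\ll P_\perp R$. For $R\ll|c|\ll1$ the measure is $\md\phi_b\propto(\mu_b/\nu)\,\md\ln\nu$, so the angular integral in Eq.~\eqref{eq:main} is governed by the exponent $-\ln\nu-\bar E$. Its derivative with respect to $\ln\nu$ is $4C_F\int_\nu^{\mu_b}\gamma_c\,\md\mu/\mu-1$. At leading order this decreases from $\eta-1$ at $|c|\sim1$ to $-1$ at $|c|\sim R$. For $\eta<1$ this confirms that generic directions dominate. For $\eta>1$ there is a unique maximum at $\nu=\nu_*$, which for $\mu_b=q_\perp$ satisfies
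\begin{align}
4C_F\int_{\nu_*}^{q_\perp}\frac{\md\mu}{\mu}\,\gamma_c(\mu)=1 .
\end{align}
At the maximum $|c|$ is exponentially small in $1/\alpha_s$, so $\cos2n\phi_b=(-1)^n$ and $g_n/g_0$ is replaced by one. Since the exponent is stationary, the slope in $\lambda$ can be taken at fixed $\nu$. Including the factor $\mu_b$ in the measure, it equals $1+\delta_*$, where
\begin{align}
\delta_*=\delta+4C_F\gamma_c(q_\perp)\ln\frac{\nu_*}{Rq_\perp}.
\end{align}
For $\delta_*<1$, the leading results \eqref{eq:moments} and \eqref{eq:dist} therefore hold with $\eta\to1$ and $\delta\to\delta_*$:
\begin{align}
\frac{\md\sigma}{\md\phi}\propto|\sin\phi|^{\delta_*-1},\qquad\langle\cos(2\phi)\rangle=\frac{1-\delta_*}{1+\delta_*}.
\end{align}
The two regimes join continuously at $\eta=1$. The divergence of the expanded formula marks the point at which the spectrum becomes flat in the component of $\bm q_\perp$ along the jets.

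\section{Conclusion}\label{sec:conclusion}

We have replaced the one-loop $\cos(2\phi)$ term in diffractive di-jet photo-production by an all-order azimuthal factor. It contains the complete NNLL angular dependence and the exact one-loop dependence on the jet radius, and it is finite in every direction. Non-global radiation raises the even harmonics by a common amount, which for CMS kinematics is comparable to the one-loop coefficient. In momentum space the asymmetries are given at leading order by rational functions of two slopes, and we have also derived their first correction for $\eta<1$. The azimuthal factor does not involve the target, so it applies equally to the $\gamma g\to q\bar q$ channel of inclusive photo-production.

Several steps remain before a quantitative comparison with experiment. The isotropic rate in Eq.~\eqref{eq:main} is only NLL accurate, and the non-global term is computed for narrow jets. The upper part of the CMS range needs power corrections in $q_\perp/P_\perp$, and we have not modeled the experimental vetoes on additional activity. At the lower end, Eq.~\eqref{eq:E} probes the coupling down to $R\mu_b/2$, so a non-perturbative prescription is required. Eq.~\eqref{eq:fac} constrains such a model: for $|c|\gg R$, corrections from the jet boundaries can depend only on $b_\perp\cos\phi_b$, so they are themselves a source of anisotropy.

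\appendix

\section{Soft function at finite jet radius}\label{app:soft}

A soft gluon with transverse momentum $k$, rapidity $y$ and azimuth $\varphi$ is emitted with probability
\begin{align}
\frac{\alpha_s}{2\pi^2}\frac{\md k}{k}\,\md y\,\md\varphi\;\mathcal W,\qquad
\mathcal W=\frac{C_A}{2}(w_{g1}+w_{g2})-\frac{w_{12}}{2N_c},
\end{align}
where $w_{ij}=k^2\,p_i\cdot p_j/[(p_i\cdot p)(p_j\cdot p)]$ and $p$ is the gluon momentum. The even part of its contribution to $W$ contains the integral $\int^Q(\md k/k)\{1-\cos[kb_\perp\cos(\varphi-\phi_b)]\}\simeq\ln[2Q|\cos(\varphi-\phi_b)|/\mu_b]$. Therefore
\begin{align}\label{eq:sint}
s(\phi_b)&=-\frac1{2\pi}\int_{\rm out}\md y\,\md\varphi\;\mathcal W\ln\big(2|\cos(\varphi-\phi_b)|\big),\notag\\
c_{2n}&=\frac{1}{4\pi C_F}\int_{\rm out}\md y\,\md\varphi\;\mathcal W\cos2n\varphi .
\end{align}
Both jet discs are excluded, and $\varphi$ is integrated first. For $n=0$ the rapidity divergence along the beam is subtracted. This subtraction does not depend on $R$.

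In the narrow cone limit $s$ is the one-loop term of Eq.~\eqref{eq:nnll}, in agreement with Ref.~\cite{Shao:2024nor}:
\begin{align}\label{eq:sbar}
\bar s=-4C_F\ell L_c-2C_FL_c^2+\frac1{2N_c}\Li\left(1-\frac{c^2}{x}\right)+\text{const}.
\end{align}
Squaring Eq.~\eqref{eq:fourier} shows that the coefficient of $\cos2n\phi_b$ in $L_c^2$ is $(-1)^n(H_n+H_{n-1})/n$, with $H_n$ the harmonic numbers. For $n\ge1$ this gives the known narrow cone coefficients~\cite{Hatta:2021jcd,Agrawal:2026} in the form
\begin{align}
\bar c_{2n}=2\ell-H_n-H_{n-1}+\frac{(-1)^nn}{2C_FN_c}\int_0^{2\pi}\frac{\md\phi_b}{2\pi}\Li\left(1-\frac{c^2}{x}\right)\cos2n\phi_b .
\end{align}

To go beyond this limit we use complex coordinates, familiar from the conformal treatment of soft emission~\cite{Hatta:2008st}. Let $\zeta=y-y_1+i\varphi$, with jet 1 at $\varphi=0$, and define
\begin{align}
h_1=\frac1{e^\zeta-1},\qquad h_2=-\frac{1}{e^{\zeta+\Delta y}+1}.
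\end{align}
The identity $|e^{y+i\varphi}\mp1|^2=2e^y(\cosh y\mp\cos\varphi)$ gives $w_{gi}=2|h_i|^2$ and $w_{12}=2|h_1-h_2|^2$. Thus
\begin{align}
\mathcal W=2C_F\left(|h_1|^2+|h_2|^2\right)+\frac{1}{N_c}\left(h_1h_2^*+h_2h_1^*\right).
\end{align}
Since $\mathcal W$ is even in $\varphi$, we may replace $\cos2n\varphi$ by $e^{n\zeta}(e^{-n\zeta})^*$. Each term of the integrand is then a holomorphic function times an antiholomorphic one. We expand
\begin{align}
e^{n\zeta}h_1=\sum_{k\ge0}B_k(n)\frac{\zeta^{k-1}}{k!},\qquad
-\frac{e^{n\zeta}}{e^{\zeta\pm\Delta y}+1}=\sum_{k\ge1}D_k^\pm(n)\frac{\zeta^{k-1}}{k!},
\end{align}
where $B_k$ are the Bernoulli polynomials. Around jet 2 the roles of $h_1$ and $h_2$ are exchanged, and $D^-_k$ replaces $D^+_k$.

We write the region outside discs of radius $R$ as the region outside discs of radius $\epsilon\to0$, where the narrow cone result is exact, minus two annuli. On an annulus, $\zeta^{k-1}(\zeta^*)^{j-1}$ integrates to zero unless $j=k$. It gives $\pi\ln(R^2/\epsilon^2)$ for $k=0$ and $\pi R^{2k}/k$ for $k\ge1$. The $k=0$ term turns $\epsilon$ into $R$ in $\bar c_{2n}$, and we are left with
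\begin{align}\label{eq:series}
c_{2n}(R)&=\bar c_{2n}-\sum_{k\ge1}\frac{T_k(n)}{k\,(k!)^2}R^{2k},\\
T_k(n)&=B_k(n)B_k(-n)+\sum_\pm\left[\frac{D_k^\pm(n)D_k^\pm(-n)}{2}+\frac{B_k(n)D_k^\pm(-n)+B_k(-n)D_k^\pm(n)}{4C_FN_c}\right].\notag
\end{align}
The nearest singularity away from the origin has $|\zeta|\ge\pi$. The series therefore converges, and is exact, throughout the range $R\le\pi/2$ in which the discs cannot overlap. Inserting $B_1(n)=n-\frac12$ and $D_1^\pm=-1/(1+e^{\pm\Delta y})$ gives Eq.~\eqref{eq:R2}.

The method can be tested against the numerical integrals of Ref.~\cite{Hatta:2021jcd}. For a single beam--jet dipole only $B_k(n)B_k(-n)$ remains, and $2n$ may be odd. For $n=0$ this gives $-R^2/4-R^4/288$, as known from the jet mass~\cite{Dasgupta:2012hg}. At $R=1$, starting from the narrow cone values $0$, $2\ln4-2$ and $-1$, we get $c_0=-0.253$, $c_1=0.782$ and $c_2=-0.295$. The published values are $-0.25$, $0.78$ and $-0.30$. For a singlet pair at $\Delta y=0$, $h_1-h_2=1/\sinh\zeta$ leads to $c_2=-\ln(4R^2)+R^2-R^4/18+\cdots$. This equals $0.605$ at $R=0.4$, where the published value is $0.60$.

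We finally prove the two properties of $\Delta$ used in Section~\ref{sec:resum}. Subtract $2C_F/r^2$ from $\mathcal W$ within a distance $r<1$ of each jet. The remainder is $O(1/r)$ near the jets and becomes independent of $\varphi$ exponentially fast at large $|y|$. Its contribution to $s$ in Eq.~\eqref{eq:sint} is thus uniformly bounded. Writing $|c|=\sin\psi$ with $0\le\psi\le\pi/2$, we have
\begin{align}
s=-4C_F\int_R^1\frac{\md r}{r}\int_0^{2\pi}\frac{\md\chi}{2\pi}\ln\big(2|\sin(\psi+r\sin\chi)|\big)+O(1).
\end{align}
The function $\ln(\sin v/v)$ is smooth for $|v|\le1+\pi/2$. By Eq.~\eqref{eq:jensen}, the $\chi$ average is then $\ln r+\ach\max(1,\psi/r)-\ln(\psi/|c|)+O(r^2)$. Integrating over $r$ and using $E_1=4C_F\int_0^{|c|}(\md v/v)\ach\max(1,v/R)$, we find
\begin{align}
s+E_1=2C_F\ell^2+4C_F\int_{|c|}^{\psi}\frac{\md v}{v}\left[\ell-\ach\max\left(1,\frac vR\right)\right]+O(1).
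\end{align}
The square bracket is at most $|\ln v|+\ln2$ in magnitude, and the range of $\ln v$ has length $O(c^2)$. Hence $s+E_1-2C_F\ell^2$ is uniformly bounded. So is $\Delta$, which is the difference between its values at $\phi_b$ and $\pi/2$. For $R\to0$ at fixed $c\ne0$, $E_1=2C_F(\ell+L_c)^2-\pi^2C_F/6$ up to vanishing terms. Adding Eq.~\eqref{eq:sbar} leaves $\Delta=\Li(1-c^2/x)/(2N_c)+\text{const}$, as claimed.

\section{Two-gluon check of the non-global term}\label{app:two}

Near a narrow jet placed at $\zeta=0$, the other partons act as a single color source at infinity, and the antenna is $2/|\zeta|^2$. A gluon harder than the measured one is emitted at a position $\rho$ inside the jet with probability $(t\,C_F/\pi)\,2\,\md^2\rho/|\rho|^2$, after integration over its energy. It changes the pattern $\mathcal W$ of the softer gluon by
\begin{align}
\frac{C_A}{2}\left[\frac{2|\rho|^2}{|\zeta|^2|\zeta-\rho|^2}+\frac{2}{|\zeta-\rho|^2}-\frac2{|\zeta|^2}\right].
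\end{align}
For $r=|\zeta|>|\rho|$ the angular average of $|\zeta-\rho|^{-2}$ is $1/(r^2-|\rho|^2)$. Integrating over $|\rho|<R$ gives
\begin{align}
\delta\mathcal W=-\frac{4C_FC_A\,t}{r^2}\ln\left(1-\frac{R^2}{r^2}\right).
\end{align}
This falls as $R^2/r^4$, so the additional radiation stays at the edge of the jet, where $\cos2n\varphi=1-O(n^2r^2)$. Inserting it in Eq.~\eqref{eq:sint} for both jets, we obtain for every fixed $n$
\begin{align}
\delta c_{2n}=-2C_At\int_0^1\frac{\md v}{v}\ln(1-v)+O(tR^2\ln R)=\frac{\pi^2}{3}C_At+O(tR^2\ln R),
\end{align}
in agreement with Eqs.~\eqref{eq:N} and \eqref{eq:shift}.

\end{document}
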